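# The exit law of the overdamped Langevin dynamics from an arbitrary well

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exit point of $dX_t=-\nabla f(X_t)\,dt+\sqrt h\,dB_t$ from a bounded domain, started in any well of a Morse function $f$. Critical points on the boundary are allowed. We express the exit density through a finite electrical network, with relative error $O(h^\infty)$. This proves a conjecture of Lelièvre, Le Peutrec and Nectoux and replaces their error $O(h^{1/4})$ by the optimal $O(h^{1/2})$. It also removes the Agmon distance hypotheses from the known Eyring–Kramers laws for exit rates.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a smooth bounded domain with outward normal $n$ and surface measure $\sigma$. Let $f\in C_c^\infty(\mathbb R^d)$; only its values on $\overline\Omega$ matter. Let $\tau$ be the exit time from $\Omega$ of
$$dX_t=-\nabla f(X_t)\,dt+\sqrt h\,dB_t .$$
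Write $\omega_x=p(x,\cdot)\,\sigma$ for the law of $X_\tau$ when $X_0=x$.

### Known results

For a single well with $\partial_nf>0$, the limit of $\omega_x$ as $h\to0$ is classical [8, 9, 11]. For several wells, large deviations [8] give exponential rates but no prefactors. The best sharp results I know are the following.

* **Several wells.** Lelièvre, Le Peutrec and Nectoux [1], building on [2], assume $\nabla f\ne0$ on $\partial\Omega$. They start in a well that touches $\partial\Omega$ and is strictly deeper than all wells joined to it at its exit level. They show that the exit law concentrates on the contact points, with explicit weights and error $O(h^{1/4})$. For an isolated well the error is $O(h)$. In [1, §4] they conjecture that concentration holds for *every* well touching $\partial\Omega$. Two equally deep wells are treated in [5], mainly for the quasi-stationary initial law. Errors of order $\sqrt h$ appear there and in examples in [2].

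* **Exits above the lowest level.** For a single well, Eyring–Kramers formulas for the exits near all local minima $z_1,\dots,z_m$ of $f|_{\partial\Omega}$, ordered by height, are proved in [3] when $\partial_nf>0$, and in [4] when the $z_k$ are saddles of $f$. With $x_0$ the minimum of $f$, [4] assumes $f(z_1)-f(x_0)>f(z_m)-f(z_1)$. It also assumes that the Agmon distance from $z_k$ to the complement of its boundary patch exceeds $\max\{f(z_m)-f(z_k),f(z_k)-f(z_1)\}$. Hypotheses of the same type are used in [3], where they are suggested to be necessary.

* **Exit times and eigenvalues.** These have sharp asymptotics in the presence of boundary saddles at which $\partial\Omega$ is tangent to the stable manifold, and for non-reversible single wells [6, 7].

### What is new

Our standing hypothesis is only the following.

**(H)** Every critical point $z\in\overline\Omega$ of $f$ is nondegenerate. If $z\in\partial\Omega$, the restriction of $\operatorname{Hess}f(z)$ to $T_z\partial\Omega$ is also nondegenerate.

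This is weaker than the basic assumption (A0) of [1]. The geometric assumptions (A1)–(A4) of [1] are dropped.

1. Theorem 1 gives the exit density from any well, pointwise and to all orders, including at points where it is exponentially small.
2. Corollary 2 proves the conjecture of [1], in total variation and with error $O(\sqrt h)$.
3. Corollary 3 shows that this error is optimal and identifies the power of $h$ in each prefactor. It also computes the limit law for wells that do not touch $\partial\Omega$, under a condition on finitely many flow lines.
4. Theorem 4 proves the Eyring–Kramers laws of [3, 4] without the Agmon and energy-gap hypotheses.

The proofs draw on boundary layers [9], leveling [10, 1], the link between exit laws and occupation densities [11], and error-function quasimodes at saddles [12, 13]. Finite networks have been used before for transitions between wells [15]. As I recall it, [14], which I could not consult, uses a limiting Markov chain for exit times and eigenvalues.

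## 2. Results

We write $U\simeq V$ if $U-V=O(h^N)$ for every $N$. Positive constants $c,C$ do not depend on $h$, which is always small. The flow of $-\nabla f$ is $\varphi_t$.

### The cluster

Fix a local minimum $x_0\in\Omega$. Let $\lambda=\lambda(x_0)$ be the infimum of $\max f$ over paths in $\overline\Omega$ from $x_0$ to $\partial\Omega$, and put
$$\rho=e^{-2(f-\lambda)/h}.$$
A *well* is a component of $\{f<\lambda\}\cap\overline\Omega$ that does not meet $\partial\Omega$. The component $W_0$ containing $x_0$ is a well. It is the set $\mathsf C(x_0)$ of [1].

An *interior saddle* is a critical point of index one in $\Omega$. A *boundary saddle* is a critical point of index one on $\partial\Omega$ whose Hessian is positive definite on the tangent space. Exactly one branch of its unstable manifold points into $\Omega$.

An interior saddle at level $\lambda$ has two *sides*, the local components of $\{f<\lambda\}$. It is a *link* if they lie in two distinct wells. It is a *leak* if one lies in a well and the other in a component meeting $\partial\Omega$. The *cluster* $(W_j)$ is the finite family of wells joined to $W_0$ by chains of links.

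The points of $\partial W_j\cap\partial\Omega$ are the *contacts* of $W_j$. We use the following sets.

* $Z_j$ is the set of contacts where $\nabla f\neq0$. The well is *exposed* if $Z_j\ne\emptyset$.
* $S_j$ is the set of leaks and boundary saddles on $\partial W_j$, called *sinks*.
* $\mathcal A_j$ is the set of points whose trajectory stays in $\Omega$ and enters $W_j$.
* $\Gamma_j$ is the set of $y\in\partial\Omega$ with $\partial_nf(y)>0$ and $\varphi_t(y)\in\mathcal A_j$ for all $t>0$. It is open in $\partial\Omega$.
* $N_j\subset\Gamma_j$ is a compact neighbourhood of $Z_j$ with $f>\lambda$ on $N_j\setminus Z_j$. It exists by Lemma 5, and we take it empty if $Z_j$ is empty.

### The network

Lemmas 7 and 8 construct local quantities with full asymptotic expansions
$$a(y,h)\sim\partial_nf(y)+\sum_{k\ge1}a_k(y)h^k,\qquad c_z\sim\rho(z)\,h^{d/2}\Big(\kappa_z+\sum_{k\ge1}\kappa_{z,k}h^{k/2}\Big).\tag{1}$$
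Here $y\in\partial\Omega$ satisfies $\partial_nf(y)>0$, and $z$ is an interior or boundary saddle.

Let $H=\operatorname{Hess}f(z)$, with negative eigenvalue $-\mu_1$. Then
$$\kappa_z=\frac{\pi^{d/2-1}\mu_1}{2\sqrt{|\det H|}}\quad\text{(interior)},\qquad \kappa_z=\frac12\int_{\partial\Pi}e^{-\xi\cdot H\xi}\,\partial_n\phi_0>0\quad\text{(boundary)}.\tag{2}$$
In the second formula, $\Pi=\{\xi\cdot n(z)<0\}$ and $\phi_0(\xi)$ is the probability that $dY=-HY\,dt+dB$, started at $\xi$, hits $\partial\Pi$. If $n(z)$ is the unstable direction, the second expression is twice the first.

Put $k_j=\int_{N_j}a\rho\,d\sigma$. Define a symmetric matrix $A$ and a vector $g$, both indexed by the cluster, by
$$t\cdot At=\sum_{\text{links }z}c_z\,(t_{i(z)}-t_{j(z)})^2+\sum_j\Big(k_j+\sum_{z\in S_j}c_z\Big)t_j^2,\qquad (Ag)_i=\delta_{i0},$$
where the link $z$ joins $W_{i(z)}$ and $W_{j(z)}$. Thus $g$ is the voltage when a unit current enters at $W_0$.

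Call a leak $z$ *simple* if its outgoing unstable branch does one of two things.

* It stays in $\Omega$ and converges to a local minimum $x_z\in\Omega$. Then put $\hat\omega_z=\omega_{x_z}$. Note that $\lambda(x_z)<\lambda$.
* It first meets $\partial\Omega$ transversally, at a point $y_z$. Then put $\hat\omega_z=\delta_{y_z}$.

For a boundary saddle put $\hat\omega_z=\delta_z$. A neighbourhood $\Sigma\subset\partial\Omega$ of $z$ *isolates* $z$ if $f>f(z)$ on $\overline\Sigma\setminus\{z\}$.

**Theorem 1.** *Assume (H). The following hold uniformly for $x$ in compact subsets of $W_0$.*

*(a) On all of $\partial\Omega$, $p(x,y)\le Cg_0\,\rho(y)$.*

*(b) Uniformly for $y$ in compact subsets of $\Gamma_j$,*
$$p(x,y)=g_j\,a(y,h)\,\rho(y)\,\big(1+O(h^\infty)\big).$$

*(c) Let $z$ be a boundary saddle, at any height, whose inward branch lies in $\mathcal A_j$. If $\Sigma$ isolates $z$, then $\omega_x(\Sigma)=g_jc_z(1+O(h^\infty))$.*

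*(d) If the cluster has no leak, the mass of $\omega_x$ outside any neighbourhood of the contacts of the cluster is $O(e^{-c/h})$.*

*(e) Suppose all leaks of the cluster are simple. If $F\in C^\infty(\partial\Omega)$ is constant near each boundary saddle and each $y_z$, then*
$$\omega_x(F)\simeq\sum_jg_j\Big(\int_{N_j}Fa\rho\,d\sigma+\sum_{z\in S_j}c_z\,\hat\omega_z(F)\Big).$$

*Moreover, $\|\omega_x-\omega_{x_0}\|_{TV}=O(e^{-c/h})$ uniformly for $x$ in compact subsets of $\mathcal A_0$.*

**Corollary 2 (the conjecture of [1]).** *Assume (H) and that $W_0$ is exposed. Let $\pi_h$ be the probability measure on $N_0$ proportional to $\partial_nf\,e^{-2f/h}\sigma$. Then, uniformly for $x$ in compact subsets of $\mathcal A_0$,*
$$\|\omega_x-\pi_h\|_{TV}\le C\sqrt h .$$

The set $Z_0$ may be degenerate or infinite here. If its points are nondegenerate minima of $f|_{\partial\Omega}$, as in [1], Laplace's method shows that $\pi_h$ gives them weights proportional to
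$$b_z=\partial_nf(z)\,\big(\det\operatorname{Hess}f|_{\partial\Omega}(z)\big)^{-1/2},$$
up to $O(h)$.

Under (A0)–(A3) of [1] we have $\lambda=\min_{\partial\Omega}f$, so there is no leak. Under (A4) in addition, the cluster is $\{W_0\}$ and $g_0=1/k_0$. Hence Theorem 1 and Corollary 2 contain [1, Theorem 1], with $h^{1/2}$ in place of $h^{1/4}$.

**Corollary 3.** *Assume (H), and that all points of $\bigcup_jZ_j$ are nondegenerate minima of $f|_{\partial\Omega}$. Let $x\in W_0$. Let $n_j$ be the least number of exposed wells on a chain of links from $W_0$ to $W_j$, end wells included.*

*(i) The quantity $h^{(d-n_j)/2}g_j$ has a full expansion in $\sqrt h$ with leading term $\alpha_j>0$. If $z\in\Gamma_j$ is a nondegenerate local minimum of $f|_{\partial\Omega}$ and $\Sigma$ isolates $z$, then*
$$\omega_x(\Sigma)=h^{(n_j-1)/2}\,e^{-2(f(z)-\lambda)/h}\big(\pi^{(d-1)/2}\alpha_jb_z+O(\sqrt h)\big).$$
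*For $z$ as in Theorem 1(c), the prefactor is $h^{n_j/2}(\alpha_j\kappa_z+O(\sqrt h))$. Both remainders have full expansions in $\sqrt h$.*

*(ii) Let $W_0$ be exposed. If the cluster has no sink and no other exposed well, then $\omega_x(\partial\Omega\setminus N_0)=O(e^{-c/h})$. Otherwise $h^{-1/2}\omega_x(\partial\Omega\setminus N_0)$ has a positive finite limit.*

*(iii) Suppose all leaks are simple and each $\omega_{x_z}$ converges weakly. Then $\omega_x$ converges weakly to the law of the output of the following chain, started at $W_0$.*

* *At an exposed well $W_j$, output $z\in Z_j$ with probability proportional to $b_z$.*
* *At any other well, choose one of its links or sinks $z$ with probability proportional to $\kappa_z$. If $z$ is a link, cross it. If $z$ is a sink, output a sample of $\lim\hat\omega_z$.*

Since $\lambda(x_z)<\lambda$, part (iii) is a finite recursion.

*Example: every power of $\sqrt h$ occurs.* Take $f=y_2^2-\cos y_1$ and $x_0=0$. Let $\Omega\subset\{|y_2|<\sqrt2\}$ contain $[-\pi,(2m+1)\pi]\times(-\sqrt2,\sqrt2)$, with $\overline\Omega\subset\{-2\pi<y_1<(2m+2)\pi\}$. Then $k_j\sim4\sqrt{2\pi h}$ and $c_z\sim h/(2\sqrt2)$. For $0\le j\le m$, the probability of exiting near $(2\pi j,\sqrt2)$ is asymptotic to $\frac12\big(\sqrt h/(16\sqrt\pi)\big)^j$.

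*Example: the conjecture does not extend to critical contacts.* Let $\Omega=(z_1,z_2)$ consist of two wells separated by a maximum $z$, with $f(z_1)=f(z)=f(z_2)$. Suppose $f'(z_1)=0$, $f''(z_1)=f''(z)<0$ and $f'(z_2)>0$. The left well touches $\partial\Omega$ only at $z_1$. Yet by (iii), the process started there exits at $z_2$ with limiting probability $1/3$.

For the last result, let $\Lambda_h$ be the principal Dirichlet eigenvalue of $-L$, where $L=\frac h2\Delta-\nabla f\cdot\nabla$. The quasi-stationary distribution $\nu_h$ has density proportional to $\rho$ times the principal eigenfunction.

**Theorem 4.** *Assume (H), that $\{f<\lambda\}\cap\overline\Omega=W_0$, and that $W_0$ contains every critical point of index zero in $\overline\Omega$. Then Theorem 1(a)–(c) hold for $X_0\sim\nu_h$, and $\Lambda_h\,g_0\int_\Omega\rho\simeq1$.*

*In particular, suppose $x_0$ is the only minimum and $\Sigma$ isolates $z$. Then*
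$$\Lambda_h\,\mathbb P_{\nu_h}(X_\tau\in\Sigma)=K_z\sqrt{\det\operatorname{Hess}f(x_0)}\;e^{-2(f(z)-f(x_0))/h}.$$
*Here $K_z=b_z(\pi h)^{-1/2}(1+O(h))$ if $z\in\Gamma_0$ is a nondegenerate local minimum of $f|_{\partial\Omega}$, and $K_z=\pi^{-d/2}\kappa_z(1+O(\sqrt h))$ if $z$ is as in Theorem 1(c).*

This covers every $z_k$ in the settings of [3] and [4].

**What is not covered.** Sharp densities are obtained on the sets $\Gamma_j$ and sharp masses near the saddles in (c); elsewhere the pointwise result is the bound (a). I also do not locate the mass that passes through a non-simple leak, which involves saddle connections (compare [17]) or tangencies. Simplicity is used only in Theorem 1(e) and Corollary 3(iii).

## 3. Geometry and the matrix $A$

Put $E=\{f\le\lambda\}\cap\overline\Omega$.

**Lemma 5.**

*(i) Every critical contact of $W_j$ is a boundary saddle whose inward branch lies in $W_j$.*

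*(ii) $E$ coincides with $\overline{W_j}$ near each point of $\overline{W_j}$, except possibly the interior saddles on $\partial W_j$.*

*(iii) $Z_j$ is a compact subset of $\Gamma_j$, and $f>\lambda$ at all other points of $\partial\Omega$ near $Z_j$.*

*(iv) Some well of the cluster is exposed or has a sink.*

*Proof.* A well is also a component of $\{f<\lambda\}$ in $\mathbb R^d$. So it contains each local component of that set which it meets.

Let $z\in\partial W_j$. It is not a local minimum of $f$. By the implicit function theorem and the Morse lemma, $\{f<\lambda\}$ has two local components at $z$ if $z$ is critical of index one, and one otherwise. Its closure is locally $\{f\le\lambda\}$.

Suppose $z$ is a critical contact and the Hessian is negative on some $v\in T_z\partial\Omega$. Curves in $\partial\Omega$ with initial velocities $\pm v$ then enter every local component. This contradicts $W_j\subset\Omega$. By (H), $z$ is therefore a boundary saddle. One local component lies in $\Omega$, and the closure of the other meets $\overline\Omega$ only at $z$. This proves (i) and (ii).

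Boundary saddles are isolated among contacts, so $Z_j$ is compact. By (ii), $f>\lambda$ at nearby boundary points outside $Z_j$. At $z\in Z_j$ the gradient is thus normal to $\partial\Omega$, and it points outward because $W_j\subset\Omega$. The trajectory of $z$ enters $W_j$ at once. This proves (iii).

If (iv) failed, then by (i) and (ii) the set $\bigcup_j\overline{W_j}$ would be compact in $\Omega$ and open in $E$. It would have a neighbourhood $O\Subset\Omega$ with $\min_{\partial O}f>\lambda$. This contradicts the definition of $\lambda$. ∎

Near $z\in Z_j$ we have $f-\lambda\le C|y-z|^2$ on $\partial\Omega$. Hence
$$k_j\ge c\,h^{(d-1)/2}\quad\text{if }W_j\text{ is exposed}.\tag{3}$$
The cluster is connected, so Lemma 5(iv) gives $A\ge ch^{d/2}I$. The off-diagonal entries of $A$ are nonpositive, so $A^{-1}$ has nonnegative entries.

The equations for $g$ now give $A_{00}g_0\ge1$, and $A_{jj}g_j\ge c_zg_i$ whenever $z$ links $W_i$ to $W_j$. Since $A_{jj}\le C$,
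$$\|A^{-1}\|\le Ch^{-d/2},\qquad g_0\ge c,\qquad g_j\ge h^C.\tag{4}$$
Summing the equations gives
$$\sum_jg_j\Big(k_j+\sum_{z\in S_j}c_z\Big)=1.\tag{5}$$

## 4. Local analysis

Note that $\rho Lw=\frac h2\operatorname{div}(\rho\nabla w)$. All functions $w$ below belong to $W^{2,p}(\Omega)$ for every $p<\infty$. We call a family $w=w_h$ *almost harmonic* if $|w|\le1$ and $\|Lw\|_\infty\simeq0$. Its *current* is $J=-\frac h2\rho\nabla w$. Estimates are uniform over families that satisfy the hypotheses uniformly.

We use two standard tools.

**Elliptic estimates.** At length scale $h$, the operator $hL$ is $\frac12\Delta$ plus a bounded drift. Let $y\in\overline\Omega$ and $B=B(y,h)\cap\Omega$, and suppose $w=0$ on $B(y,h)\cap\partial\Omega$. The local estimates in [16, Chapter 9] and Poincaré's inequality give
$$|\nabla w(y)|\le C\min\big\{h^{-1}\|w\|_{L^\infty(B)},\ h^{-d/2}\|\nabla w\|_{L^2(B)}\big\}+C\|Lw\|_{L^\infty(B)}.\tag{6}$$
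In particular, $|J(y)|\le C\rho(y)$ if $w$ is almost harmonic.

**Path estimates.** Put $R=|\log h|$ and $r=\sqrt h\,R$. For fixed $T,\varepsilon>0$, Gronwall's lemma and Gaussian tail bounds give, uniformly in $y$,
$$\mathbb P_y\Big(\sup_{t\le T}|X_t-\varphi_t(y)|>\varepsilon\Big)\le Ce^{-c/h},\tag{7}$$
$$\mathbb P_y\Big(\sup_{s\le1}|X_{k+s}-\varphi_s(X_k)|>\varepsilon r\text{ for some integer }0\le k\le h^{-1}\Big)\simeq0.\tag{8}$$
For a bounded stopping time $S\le\tau$, Itô's formula (after mollification) gives
$$w(y)=\mathbb E_yw(X_S)-\mathbb E_y\int_0^SLw(X_t)\,dt.\tag{9}$$

### Leveling

**Lemma 6.** *Let $U$ be a component of $\{f<\lambda\}\cap\overline\Omega$. Suppose $|w|\le1$, $|Lw|\le Ce^{-c/h}$, $\int\rho|Lw|\le C$, and $w=0$ on $U\cap\partial\Omega$. Then there is a number $w_U$ such that $w=w_U+O(e^{-c'/h})$ on each compact subset of $U$, for some $c'>0$. If $U$ meets $\partial\Omega$, one can take $w_U=0$. If $U=W_j$, the estimate holds on each compact subset of $\mathcal A_j$.*

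*Proof.* Any two points of the given compact set can be joined by paths of bounded length inside a larger compact set $K\subset U$. Choose $\varepsilon>0$ with $f\le\lambda-3\varepsilon$ on $K$. Let $\chi$ be smooth, compactly supported in $U$, and equal to $1$ on $U\cap\{f\le\lambda-\varepsilon\}$. Integration by parts gives
$$\int\rho|\nabla(\chi w)|^2=\int\rho w^2|\nabla\chi|^2-\frac2h\int\chi^2w\,\rho Lw\le Ce^{2\varepsilon/h}.$$
Near $K$ we have $\chi=1$ and $\rho\ge e^{4\varepsilon/h}$. By (6), $\nabla w$ is exponentially small on $K$. Take for $w_U$ the value of $w$ at a fixed point of $U$, chosen on $\partial\Omega$ if possible.

The flow maps a compact subset of $\mathcal A_j$ into $W_j$ in a fixed time, while staying away from $\partial\Omega$. The last claim follows from (7) and (9). ∎

### The boundary layer

**Lemma 7.** *There is a function $a$ as in (1) with the following property. Let $w$ be almost harmonic, with $w\simeq w_j$ locally uniformly in $W_j$, and $w=0$ on an open set $O\subset\Gamma_j$. Then $-\frac h2\partial_nw\simeq w_j\,a$ locally uniformly on $O$.*

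*Proof.* Near $\partial\Omega$, use as coordinates the nearest boundary point $y$ and $s=\operatorname{dist}(\cdot,\partial\Omega)/h$. With $a_0=\partial_nf(y)>0$, Taylor expansion gives
$$hL\sim\tfrac12\partial_s^2+a_0\partial_s+\sum_{k\ge1}h^k\mathcal L_k,$$
where the $\mathcal L_k$ are differential operators with coefficients polynomial in $s$. They preserve the class of functions $P(y,s)e^{-2a_0s}$ with $P$ polynomial in $s$.

The leading operator acts on $P$ as $\frac12\partial_s^2-a_0\partial_s$. This is a bijection from the polynomials vanishing at $0$ onto all polynomials. Starting from $\ell_0=e^{-2a_0s}$, we can therefore find $\ell_1,\ell_2,\dots$ in this class, vanishing at $s=0$, such that
$$\ell=\sum_{k\le N}h^k\ell_k\quad\text{satisfies}\quad L\ell=O(h^N)$$
for every $N$. Put $a_k=-\frac12\partial_s\ell_k(y,0)$ and let $a$ be a Borel sum of $\sum h^ka_k$.

Fix $y_0\in O$ and $T$ with $\varphi_T(y_0)\in W_j$. Let $\chi$ be a cutoff with small support, equal to $1$ near $y_0$, and put $e=w-w_j(1-\chi\ell)$.

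The arc $\varphi_{[0,T]}(y_0)$ meets $\partial\Omega$ only at $y_0$. In a thin tube around it, $\nabla\chi$ is thus supported away from $\partial\Omega$, where $\ell$ and its derivatives are exponentially small. So in this tube $Le=O(h^N)$, $e=0$ on $\partial\Omega$, and $e\simeq0$ near $\varphi_T(y_0)$.

Apply (9) to $e$, stopping at the first of $T$, $\tau$ and the exit time from the tube. By (7), $e=O(h^N)$ on a fixed neighbourhood of $y_0$. By (6), $h\nabla e=O(h^N)$ on a smaller one. Since $N$ is arbitrary, the lemma follows. ∎

### Saddles

Let $z$ be an interior or boundary saddle, at any height. Take orthonormal coordinates $y=(y_1,y')$ centred at $z$ in which $H=\operatorname{diag}(-\mu_1,\mu_2,\dots,\mu_d)$. For a boundary saddle, let $e_1$ point into $\Omega$.

Let $\gamma_\pm$ be the unstable branches tangent to $\pm e_1$, with $z$ removed. We say that $w$ *has value $w_\pm$ on $\gamma_\pm$* if each point of $\gamma_\pm$ close enough to $z$ has a fixed neighbourhood on which $w\simeq w_\pm$.

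**Lemma 8.** *There is $c_z$ as in (1)–(2) such that the following holds for almost harmonic $w$ and small fixed $\eta$.*

*(i) If $z$ is interior and $w$ has values $w_\pm$ on $\gamma_\pm$, then with $D=\{y_1=0,\ |y|<\eta\}$,*
$$\int_DJ\cdot e_1=c_z(w_--w_+)+\rho(z)O(h^\infty).$$

*(ii) If $z\in\partial\Omega$, $w=0$ on $\partial\Omega$ near $z$, and $w$ has value $w_+$ on $\gamma_+$, then with $D=\partial\Omega\cap\{|y|<\eta\}$,*
$$\int_DJ\cdot n=c_zw_++\rho(z)O(h^\infty).$$

*Proof.* Dividing $\rho$ by a constant, assume $\rho(z)=1$.

**Step 1: the value $w_+$ persists down to distance $r$ from $z$.** We claim that, for small fixed $\delta$,
$$w\simeq w_+\quad\text{on }Q=\{r/2\le y_1\le2r,\ |y'|\le2\delta r\}.\tag{10}$$
Choose coordinates $\zeta=y+O(|y|^2)$ in which the unstable manifold is $\{\zeta'=0\}$. The flow reads
$$\dot\zeta_1=\mu_1\zeta_1+O(|\zeta|^2),\qquad \dot\zeta_i=-\mu_i\zeta_i+O(|\zeta||\zeta'|)\quad(i\ge2).$$
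Take $\delta$ and $\eta_1$ small, and start the flow in the cone $\{|\zeta'|\le9\delta\zeta_1,\ 0<\zeta_1\le\eta_1\}$. For one unit of time it stays in $\Omega$, at distance at least $c\zeta_1$ from $\partial\Omega$. In that time it multiplies $\zeta_1$ by a factor in $[1+2c,C]$, and $|\zeta'|$ by at most $1-c$.

Now start $X$ in $Q$ and discard the event in (8), with $\varepsilon$ small compared to $c\delta$. By induction,
$$|\zeta'(X_k)|\le3\delta r,\qquad \zeta_1(X_k)\ge(1+c)^kr/3,$$
and $X$ stays in $\Omega$, up to the first integer $k$ with $\zeta_1(X_k)>\eta_1$. This $k$ is $O(R)$. The point $X_k$ is then within $O(r)$ of a fixed compact arc of $\gamma_+$. So (9) proves (10). In the interior case the same argument applies to $\gamma_-$.

**Step 2: a quasimode.** In the interior case put $\Pi=\mathbb R^d$. In the boundary case, flatten $\partial\Omega$ by a diffeomorphism tangent to the identity, so that $\Omega$ becomes the half-space $\Pi$ near $z$. Divide the coordinates by $\sqrt h$ and call the result $\xi$. Then
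$$L\sim L_0+\sum_{k\ge1}h^{k/2}L_k,\qquad L_0=\tfrac12\Delta-H\xi\cdot\nabla,$$
where the $L_k$ have polynomial coefficients and annihilate constants.

Put $q=\sum_{i\ge2}\mu_i\xi_i^2$. Let $\mathcal G$ be the space of smooth functions on $\overline\Pi$ such that the function and each of its derivatives is bounded by
$$C(1+|\xi|)^Ce^{\beta q-\mu_1\xi_1^2}$$
for some $C$ and some $\beta<1$. The $L_k$ preserve $\mathcal G$. By Young's inequality, each such bound is dominated by a multiple of
$$\Psi=e^{-\mu_1\xi_1^2}V,\qquad V=e^{\beta'q}+\xi_1^{2m}+C_0,$$
for some $\beta'\in(0,1)$ and some integer $m\ge1$. Conversely, $\Psi$ satisfies a bound of that form.

Direct computation gives
$$L_0\Psi=e^{-\mu_1\xi_1^2}(\mathcal O-\mu_1)V,\qquad \mathcal O=\tfrac12\Delta-\sum_{i\ge1}\mu_i\xi_i\partial_i,$$
$$\mathcal Oe^{\beta'q}=\beta'\sum_{i\ge2}\big(\mu_i-2(1-\beta')\mu_i^2\xi_i^2\big)\,e^{\beta'q}.$$
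Both $\mathcal Oe^{\beta'q}$ and $\mathcal O\xi_1^{2m}$ are bounded above. Hence $L_0\Psi\le-\frac{\mu_1}2\Psi$ when $C_0$ is large.

It follows that for each $G\in\mathcal G$ there is $\psi\in\mathcal G$ with $L_0\psi=G$ and $\psi=0$ on $\partial\Pi$. To see this, solve the Dirichlet problem on $\Pi\cap B(0,k)$ with zero data. The maximum principle bounds the solutions by $C\Psi$, so a subsequence converges as $k\to\infty$. Schauder estimates on balls of radius $(1+|\xi|)^{-1}$, on which $\Psi$ varies by a bounded factor, then bound the derivatives.

We now choose the leading term $\phi_0$, which satisfies $L_0\phi_0=0$.

* In the interior case take $\phi_0=\frac12\operatorname{erfc}(\sqrt{\mu_1}\xi_1)$. Then $\nabla\phi_0\in\mathcal G$. The bound defining $\mathcal G$ holds for $\phi_0$ on $\{\xi_1\ge0\}$, and for $1-\phi_0$ on $\{\xi_1\le0\}$.
* In the boundary case take the hitting probability in (2). Since $H>0$ on $\partial\Pi$, we have $\mu_1\xi_1^2\le\beta'q$ there for some $\beta'\in(0,1)$. Then $\Psi\ge1$ on $\partial\Pi$, and $\Psi(Y_t)$ is a supermartingale, so $\phi_0\le\Psi$. Schauder estimates give $\phi_0\in\mathcal G$. As $\phi_0\to0$ along the positive $\xi_1$-axis, Hopf's lemma gives $\partial_n\phi_0>0$. If $\Pi=\{\xi_1>0\}$, then $\phi_0=\operatorname{erfc}(\sqrt{\mu_1}\xi_1)$.

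For $k\ge1$, solve $L_0\phi_k=-\sum_{l=1}^kL_l\phi_{k-l}$ in $\mathcal G$, with $\phi_k=0$ on $\partial\Pi$. Put $\phi=\sum_{k\le N}h^{k/2}\phi_k$.

Let $B^+$ be $\{|\xi|<R,\ \xi_1>0\}$ in the interior case and $\{|\xi|<R\}\cap\Pi$ in the boundary case. Since $\sqrt hR^3\to0$, we have $\rho\le Ce^{\mu_1\xi_1^2-q}$ for $|\xi|\le R$. Thus, on $B^+$,
$$\rho\,(|\phi|+|\nabla_\xi\phi|)\le CR^Ce^{-cq},\qquad \rho\,|L\phi|\le Ch^{(N+1)/2}R^C.\tag{11}$$

**Step 3: Green's identity.** Regard $B^+$ as a subset of $\Omega$, with outward normal $\nu$. By Green's identity and (11),
$$\frac h2\int_{\partial B^+}\rho\,\big(\phi\,\partial_\nu w-(w-w_+)\,\partial_\nu\phi\big)=O(h^{N/2}).\tag{12}$$
The part $|\xi|=R$ of the boundary contributes $O(h^\infty)$. Where $|\xi'|\ge\delta R$, this follows from (11) and $|\nabla w|\le C/h$. For small $\delta$, the rest is a cap around the positive $\xi_1$-axis whose $h$-neighbourhood lies in $Q$. On it, $w-w_+\simeq0$ and $\nabla w\simeq0$ by (10) and (6). So (12) holds with $\partial B^+$ replaced by $D_R=D\cap\{|\xi|<R\}$.

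In the boundary case, $\phi=1$ and $w=0$ on $D_R$. Hence
$$\int_{D_R}J\cdot n=w_+\,\frac h2\int_{D_R}\rho\,\partial_n\phi+O(h^{N/2}).$$
In the interior case, repeat the argument on the other half-ball with $1-\phi$ and $w_-$. Write both identities with $\partial_1=\partial/\partial y_1$ in place of $\partial_\nu$ and add them. This gives
$$\int_{D_R}J\cdot e_1=(w_--w_+)\Big(-\frac h2\int_{D_R}\rho\,\partial_1\phi\Big)+O(h^{N/2}).$$
On $D$ we have $|J|\le C\rho\le Ce^{-c|y|^2/h}$. So $D_R$ may be replaced by $D$ on both left-hand sides.

Finally, Taylor expand the integrals on the right in the variable $\xi$. Since $q\ge c|\xi|^2$ on the hyperplane of integration, each is $h^{d/2}$ times an asymptotic series in $\sqrt h$. Its $k$-th coefficient involves only $\phi_0,\dots,\phi_k$, so it is independent of $N\ge k$. The leading coefficient is (2). Let $c_z$ be a Borel sum of this series. Since $N$ is arbitrary, the lemma follows. ∎

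## 5. Kirchhoff's law

**Lemma 9.** *Let $w$ be almost harmonic and vanish on $\partial\Omega$ near the contacts of the cluster. Suppose $w\simeq w_j$ locally uniformly in each $W_j$, and that $w$ has value $w_z$ on the outgoing branch of each leak $z$. Put $\mathbf w=(w_j)$. Then*
$$(A\mathbf w)_i\simeq-\int_\Omega\theta_i\,\rho Lw+\sum_{z\text{ leak of }W_i}c_zw_z,$$
*where $\theta_i:\overline\Omega\to[0,1]$ is independent of $h$, equals $1$ on $W_i$, and vanishes on the other wells.*

*Proof.* For each interior saddle $z\in\partial W_i$, take small open balls $B_z'\Subset B_z\Subset\Omega$ centred at $z$, with the $B_z$ disjoint. Take a cutoff $\chi_z\in C_c^\infty(B_z)$ equal to $1$ on $B_z'$. The disc $D_z=B_z\cap\{y_1=0\}$ meets $E$ only at $z$ and separates the two sides. Let $I_z$ be the indicator of the union of those half-balls whose side lies in $W_i$.

By Lemma 5(ii), the sets $\overline{W_i}\setminus\bigcup B_z'$ and $(E\setminus\overline{W_i})\setminus\bigcup B_z'$ are disjoint and compact. Choose a smooth cutoff $\tilde\theta$, supported close to $\overline{W_i}$, equal to $1$ near the first set and $0$ near the second. Put
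$$\theta_i=\Big(1-\sum_z\chi_z\Big)\tilde\theta+\sum_z\chi_zI_z .$$
This function is smooth except for a jump of size $\chi_z$ across $D_z$ when $z$ is a link or a leak. Its pointwise gradient vanishes near $E$. Since $\operatorname{div}J=-\rho Lw$, the divergence theorem gives
$$-\int\theta_i\,\rho Lw=\int_{\partial\Omega}\theta_i\,J\cdot n+\sum_{z\text{ link or leak}}\int_{D_z}\chi_z\,J\cdot\nu_z-\int J\cdot\nabla\theta_i,$$
where $\nu_z$ points away from $W_i$.

On the support of $\theta_i$ we have $|J|\le C\rho$. So all contributions from outside a fixed neighbourhood of $E$ are exponentially small. This removes the last term and the factors $\chi_z$. It also reduces the first term to a neighbourhood of the contacts of $W_i$, where $\theta_i=1$.

Up to $O(h^\infty)$, the set $Z_i$ contributes $k_iw_i$ by Lemma 7. By Lemma 8, each boundary saddle contributes $c_zw_i$, each link to $W_j$ contributes $c_z(w_i-w_j)$, and each leak contributes $c_z(w_i-w_z)$. Their sum is $(A\mathbf w)_i-\sum c_zw_z$. ∎

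## 6. Proof of Theorem 1

**A regularized Green function.** Let $B=B(x,h)$. Every $v$ with $Lv=0$ satisfies $|v(x)|\le Ch^{-d}\|v\|_{L^1(B)}$, by rescaling [16, Theorem 9.20]. By the Hahn–Banach theorem there is $m$ supported in $\overline B$, with $|m|\le Ch^{-d}$, such that $v(x)=\int vm$ for all such $v$. In particular $\int m=1$ and $\int|m|\le C$.

Let $u$ solve $-\rho Lu=m$ with $u=0$ on $\partial\Omega$. For smooth $F$, apply Green's identity to $u$ and $v(y)=\omega_y(F)$. This gives
$$p(x,\cdot)=-\tfrac h2\,\rho\,\partial_nu.\tag{13}$$

**Its values in the wells.** Put $M=\|u\|_\infty$, $s=1/(1+M)$ and $w=su$. Since $f\le\lambda-c$ on $B$, we have $|Lw|\le Ce^{-c/h}$. Also $\int\rho|Lw|\le C$.

By Lemma 6, $w\simeq w_j$ locally uniformly on $\mathcal A_j$, and $w$ has value $0$ on the outgoing branch of each leak. Lemma 9 gives $(A\mathbf w)_i\simeq s\,\delta_{i0}$. By (4), $w_j\simeq sg_j$.

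By the maximum principle, $|w|$ attains its maximum on $\overline B$. Hence
$$\|w\|_\infty\le|w_0|+O(h^\infty).\tag{14}$$
Therefore $1=s+\|w\|_\infty\le s(1+g_0)+O(h^\infty)$. By (4), this gives $1/s\le Cg_0\le Ch^{-d/2}$. Dividing by $s$ thus preserves $O(h^\infty)$ errors, and
$$\|u\|_\infty\le Cg_0,\qquad u\simeq g_j\ \text{ locally uniformly on }\mathcal A_j.\tag{15}$$

**Parts (a)–(c).** By (13), $p(x,\cdot)=s^{-1}J\cdot n$, where $J$ is the current of $w$. Part (a) follows from (6), and part (b) from Lemma 7. Part (c) follows from Lemma 8(ii), using (a) on $\Sigma\setminus D$. The errors are relative errors because $g_j\ge h^C$.

**Part (d).** Without leaks, $\bigcup_j\overline{W_j}$ is open and closed in $E$, by Lemma 5(ii). Take a smooth cutoff $\theta$ equal to $1$ near this set, supported close to it, and vanishing near the rest of $E$. Then
$$1=\int\theta m=\omega_x(\theta)-s^{-1}\int J\cdot\nabla\theta=\omega_x(\theta)+O(e^{-c/h}).$$

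**Part (e).** Assume $|F|\le1$. Let $\chi$ be a cutoff on $\partial\Omega$, equal to $1$ near the contacts of the cluster. Take its support so close to them that $f>\lambda$ at its other points. Parts (b) and (c) show that $\omega_x(\chi F)$ equals the terms in (e) other than the leak terms, up to $O(h^\infty)$.

Put $F_1=(1-\chi)F$ and $v(y)=\omega_y(F_1)$. By Lemma 6, $v\simeq v_j$ locally uniformly in each $W_j$. On the outgoing branch of a leak $z$, $v$ has value $\hat\omega_z(F_1)$. If the branch converges to $x_z$, this is Lemma 6 at level $\lambda(x_z)$. If it exits transversally, this is (7).

Moreover $\hat\omega_z(F_1)\simeq\hat\omega_z(F)$. In the first case this follows from (a) applied at $x_z$, because $\lambda(x_z)<\lambda$. In the second case it holds because $f(y_z)<\lambda$. Lemma 9, (4) and the symmetry of $A$ now give
$$\omega_x(F_1)\simeq v_0\simeq\sum_jg_j\sum_{z\text{ leak of }W_j}c_z\,\hat\omega_z(F).$$

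**The total variation estimate.** Apply Lemma 6 to $y\mapsto\omega_y(F)$, uniformly over smooth $F$ with $|F|\le1$. ∎

## 7. Proofs of the corollaries

**Corollary 2.** It suffices to take $x=x_0$. By (5), $k_0g_0\le1$. By (1) and (3),
$$1\le A_{00}g_0\le k_0g_0(1+C\sqrt h).$$
By Theorem 1(b), the restriction of $\omega_x$ to $N_0$ has density $k_0g_0(1+O(h))=1+O(\sqrt h)$ with respect to $\pi_h$. Both $\omega_x$ and $\pi_h$ are probability measures, so the claim follows. ∎

**Corollary 3.** Put $P_{ij}=-A_{ij}/A_{ii}$ for $i\ne j$, and $P_{ii}=0$. With $G=(I-P)^{-1}$, the symmetry of $A$ gives $g_j=G_{0j}/A_{jj}$.

By (1) and Laplace's method, $A_{ii}$ has a full expansion in $\sqrt h$. Its exact order is $h^{(d-1)/2}$ if $W_i$ is exposed, and $h^{d/2}$ otherwise. Write $P=P'+P''$, where $P''$ consists of the rows of the exposed wells. The nonzero entries of $P''$ have exact order $\sqrt h$, and those of $P'$ have positive limits.

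The matrix $\lim P=\lim P'$ is the substochastic transition matrix of the chain in (iii). By Lemma 5(iv), that chain terminates almost surely from every state. So the spectral radius of $\lim P$ is less than $1$, and $G$ has a full expansion in $\sqrt h$. With $G'=(I-P')^{-1}$,
$$G=\sum_{k\ge0}(G'P'')^kG'.$$
The $k$-th term has norm at most $C(C\sqrt h)^k$. Its $(0,j)$ entry has exact order $h^{k/2}$ if some walk from $W_0$ to $W_j$ makes exactly $k$ steps out of exposed wells. Otherwise that entry is zero.

The least such $k$ is $n_j-1$ if $W_j$ is exposed, and $n_j$ otherwise. This gives the expansion of $g_j$. The rest of (i) follows from Theorem 1(a)–(c) and Laplace's method.

The first case of (ii) is Theorem 1(d). In the other case, Theorem 1(b) and (5) give
$$\omega_x(\partial\Omega\setminus N_0)\simeq\sum_{j\ne0}g_jk_j+\sum_j\sum_{z\in S_j}g_jc_z .$$
The nonzero terms of the first sum have exact order $h^{(n_j-1)/2}$, with $n_j\ge2$. Those of the second have exact order $h^{n_j/2}$, with $n_j\ge1$. If another well is exposed, a nearest one has $n_j=2$. If not, there is a sink and every $n_j$ equals $1$. This proves (ii).

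For (iii), $\lim G_{0j}$ is the expected number of visits of the chain to $W_j$. So the weights $g_jk_j=G_{0j}k_j/A_{jj}$ and $g_jc_z=G_{0j}c_z/A_{jj}$ converge to its termination probabilities. Apply Theorem 1(e) and Laplace's method. The test functions allowed there are dense in $C(\partial\Omega)$. ∎

## 8. Proof of Theorem 4

Testing the Rayleigh quotient with a cutoff around $x_0$ gives $\Lambda_h\le Ce^{-c/h}$. Let $m$ now be the density of $\nu_h$, and put $u=m/(\Lambda_h\rho)$. Then $-Lu=\Lambda_hu$ and $-\rho Lu=m$, so (13) gives the exit density.

Define $s$ and $w=su$ as in Section 6. Then $|Lw|\le\Lambda_h$ and $\int\rho|Lw|\le1$. Since $\rho\le1$ outside $W_0$, we also have $-\int\theta_0\rho Lw=s+O(\Lambda_h)$. So the proofs of (15) and (a)–(c) apply unchanged, once (14) is established.

To prove (14), we construct a Lyapunov function. At each critical point $z\in\overline\Omega$ of positive index, take orthonormal coordinates $y$ centred at $z$, with $e_1$ an eigenvector of the Hessian for a negative eigenvalue. Fix $b>0$ with $2b>\Delta f(z)$ for all such $z$.

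Let $\chi_z$ be a cutoff equal to $1$ near $z$, supported in $\{|y|\le\eta\}$, with $|y||\nabla\chi_z|\le\eta$. A slowly varying function of $\log|y|$ will do. Put
$$V=f-b\sum_z\chi_z\,y_1^2 .$$
Near $z$ we have $-y_1\partial_1f\ge-C|y|^3$ and $c|y|\le|\nabla f|\le C|y|$. So for small $\eta$,
$$\nabla f\cdot\nabla V\ge|\nabla f|^2-C\eta|y|^2\ge\tfrac12|\nabla f|^2$$
on the support of $\chi_z$, while $V=f$ elsewhere. Also $\Delta V(z)<0$. Hence $LV\le-ch$ on $\overline\Omega\setminus K$, where $K\subset W_0$ is a compact neighbourhood of the local minima.

The function $w-\Lambda_h(V-\min V)/(ch)$ is therefore a subsolution on $\Omega\setminus K$. The maximum principle gives $\sup w\le\sup_Kw+C\Lambda_h/h$. Since $w\ge0$, Lemma 6 now gives (14).

Finally, $1=\int m=\Lambda_h\int\rho u$. All but an exponentially small fraction of the mass of $\rho$ lies in a compact subset of $W_0$. So (15) gives $\Lambda_hg_0\int_\Omega\rho\simeq1$. The formulas for the rates follow from (a)–(c) and Laplace's method. ∎
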